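\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\sv}{\slashed{v}}
\newcommand{\sk}{\slashed{k}}
\newcommand{\sq}{\slashed{q}}
\newcommand{\spp}{\slashed{p}}
\newcommand{\sP}{\slashed{P}}
\newcommand{\sL}{\slashed{\ell}}
\newcommand{\sh}{\slashed{\eta}}
\newcommand{\se}{\slashed{\varepsilon}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{The timelike penguin form factor in rare radiative leptonic\\ B-decays at order $\alpha_s$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the form factor $F_{TV}(0,q^2)=F_{TA}(0,q^2)$ of the decays
$B_{(s)}\to\ell^+\ell^-\gamma$ at large $q^2$ from a local operator product expansion. The
one-loop QCD correction, including its absorptive part, and the first power correction are
obtained in elementary functions. They depend only on the decay constant, the masses and
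$\alpha_s$. At the endpoint $q^2=M_B^2$ the tree-level emission from the two valence quarks cancels
up to gluon field-strength terms, so the form factor starts at one loop and equals
$f_B\alpha_sC_F(1/\sqrt3+i)/(3m_b)$. At this point we also obtain the $\beta_0\alpha_s^2$ and
$1/m_b^2$ corrections. For $B_s$ decays with $q^2>17$~GeV$^2$ the estimated uncertainty is
$0.002$--$0.004$, and the result is at least four times smaller in modulus than the
vector meson dominance value. We discuss the effect on the branching ratios with photon
energy cuts and on the forward-backward asymmetry.
\end{abstract}

\section{Introduction}

The decays $B_{(s)}\to\ell^+\ell^-\gamma$ probe $b\to\{d,s\}$ flavor-changing neutral currents
(FCNCs) without the helicity suppression of $B_{(s)}\to\ell^+\ell^-$. Large dilepton masses
are of particular interest, because they can be reached in the sideband of the
$B_s\to\mu^+\mu^-$ peak \cite{DGR,LHCb}.

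Five form factors of FCNC currents enter the amplitude. Four of them describe the emission of the
real photon by the meson. Kozachuk and Nikitin \cite{KN} obtained these in a relativistic quark
model, and they have since been calculated with light-cone sum rules \cite{JPZ} and on the
lattice \cite{lat}. The fifth,
\[
F(q^2)\equiv F_{TV}(0,q^2)=F_{TA}(0,q^2),
\]
describes the real photon leaving the penguin while the meson emits the timelike virtual photon.
It is complex and is the least well known of the five. The following determinations are available:
\begin{itemize}
\item vector meson dominance (VMD), used over the whole decay region in \cite{MN,KN,KMN};
\item a QCD sum-rule estimate \cite{ASZZ};
\item QCD factorization \cite{BBW}, which includes the $O(\alpha_s)$ correction for
$q^2\sim m_b\Lambda_{\rm QCD}$, but only the tree level for $q^2\sim m_b^2$;
\item lattice QCD \cite{lat}, which needs a spectral reconstruction and an extrapolation from
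meson masses up to $2M_{D_s}$, and leaves the light-quark part with an error of the order of its value.
\end{itemize}
Here we determine $F$ for $q^2\sim m_b^2$ through orders $\alpha_s$ and $\Lambda_{\rm QCD}/m_b$.
The loop correction is essential, since the tree level vanishes at the endpoint. The method is
the one that Wang, Wang and Wei \cite{WWW} applied at one loop to the vector and axial currents in
$B^-\to\gamma^*\ell\bar\nu$. To our knowledge the corresponding results for the penguin current
are new.

Section~\ref{s2} fixes the amplitude and the definition of $F$. Section~\ref{s3} states and
derives the results. Section~\ref{s4} gives numerical values and their consequences for the
branching ratios and the forward-backward asymmetry.

\section{The effective Hamiltonian and the amplitude}
\label{s2}

We use the effective Hamiltonian and the sign conventions of \cite{KN,KMN}. All formulas are written
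for $\bar B_s$; the replacement $s\to d$ gives those for $\bar B_d$. The meson has mass $M$,
momentum $p=Mv$ and decay constant $f$. The real photon and the lepton pair carry momenta $k$ and
$q=p-k$. We denote the pole mass of the $b$ quark by $m$ and set
\[
r=\frac{q^2}{M^2},\qquad x=1-r=\frac{2E^\gamma}{M},\qquad \bar\Lambda=M-m,\qquad
a=\frac{\alpha_sC_F}{4\pi}.
\]

\subsection{Direct emission}

The amplitudes with a vector lepton current are \cite{KMN}
\begin{equation}
V_i=C_{9V}^{\rm eff}F_i+\kappa\,\big[F_{Ti}(q^2,0)+F(q^2)\big],\qquad
\kappa=\frac{2\overline m_bC_{7\gamma}}{Mr},\qquad i=V,A .
\end{equation}
For massless leptons, and without bremsstrahlung and meson mixing,
\begin{equation}
\label{rate}
\frac{d{\cal B}}{dx}={\cal N}x^3(1-x)\,S,\qquad
|A_{FB}|=\frac{3}{2S}\,\big|C_{10A}\,{\rm Re}(V_VF_A+V_AF_V)\big|,
\end{equation}
where
\[
S=|V_V|^2+|V_A|^2+C_{10A}^2(F_V^2+F_A^2),\qquad
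{\cal N}=\frac{\tau_BG_F^2\alpha_{\rm em}^3|V_{tb}V_{ts}^*|^2M^5}{768\pi^4}.
\]

\subsection{Emission of the real photon from the penguin}

Let $\varepsilon$ and $\eta$ be linear polarization vectors of the real and the virtual photon,
orthogonal to each other and to $k$ and $p$. The penguin vertex is proportional to $G=\se\sk$, and
\begin{equation}
\label{Gprop}
G\sk=\sk G=0,\qquad [\sh,G]=0,\qquad \gamma^\rho G\gamma_\rho=(d-4)G
\end{equation}
in $d$ dimensions. The form factor is defined by
\begin{equation}
\label{def}
i\!\int\! d^4y\,e^{iqy}\,\eta_\mu\langle0|T\,j^\mu_{\rm em}(y)\,\bar sGb(0)|\bar B_s\rangle
=-\frac{F(q^2)}{f}\,\langle0|\bar s\sh Gb|\bar B_s\rangle .
\end{equation}
This is $F_{TV}(0,q^2)$ of \cite{KN,KMN}, with the sign for which $F(0)>0$. We write
$F=F^{(s)}+F^{(b)}$ according to the quark that emits the virtual photon. Emission from sea
quarks starts at $O(\alpha_s^3)$ and is omitted.

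For $q^2\sim m^2$ the quark between the two currents is far off shell, and the product in
(\ref{def}) can be expanded in local operators. For $F^{(b)}$ this holds in the whole decay
region, which lies below the $\bar bb$ threshold. For $F^{(s)}$ we use the expansion on the
$\bar ss$ cut at $\sqrt{q^2}>4$~GeV. This assumes local quark-hadron duality, as for
$e^+e^-\to$ light hadrons at the same energies.

\section{Transition form factor}
\label{s3}

Let $L=\ln r-i\pi$, $\theta=\arcsin(\sqrt r/2)$ and $h=2\theta\cot\theta$. For the tensor current
renormalized in the $\overline{\rm MS}$ scheme at $\mu=m$, the main result is
\begin{equation}
\label{main}
F(q^2)=\frac fm\left\{\frac{Q_s}{r}\Big[1+a\,c_s(r)+\frac{A}{Mr}\Big]
-Q_b\Big[1+a\,c_b(r)+\frac{Ar}{M}\Big]\right\},\qquad A=\frac{4\bar\Lambda-m_s}{3},
\end{equation}
with
\begin{align}
c_s&=-2+2L-(1+r)\left[\frac{2L}{x}+\frac{L^2+\pi^2}{x^2}\right],\label{cs}\\
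c_b&=-\frac3x-\frac{r(6+x)}{x^2}\,h+\frac{3-x+x^2-x^3}{x^3}\left(\frac{\pi^2}{3}-12\theta^2\right).
\label{cb}
\end{align}
The neglected terms are of relative order $\alpha_s^2$, $\alpha_s\bar\Lambda/m$ and
$\bar\Lambda^2/m^2$ in each square bracket of (\ref{main}). At another scale $\mu$, each bracket
acquires $-a\ln(\mu^2/m^2)$.

The poles at $x=0$ cancel, leaving $c_s(1)=-4\pi i$ and $c_b(1)=4\pi/\sqrt3$. For a neutral meson,
$Q_s=Q_b=Q$, we obtain the endpoint value to higher accuracy:
\begin{equation}
\label{end}
F(M^2)=-\frac{Qf}{m}\left\{\alpha_s(m)C_F\left[\frac1{\sqrt3}+i
+\frac{\beta_0\alpha_s}{4\pi}\Big(\xi+\frac{19i}{6}\Big)\right]
-\frac83\,\frac{\lambda_E^2+\lambda_H^2}{m^2}\right\}.
\end{equation}
Here $\beta_0=11-2n_f/3$, $\lambda_{E,H}^2$ are the quark-gluon matrix elements of Grozin and
Neubert \cite{GN}, and
\[
\xi=\frac{5}{3\sqrt3}-\frac1{2\pi}-\frac{7\pi}{12}+\frac{\sqrt3}{\pi}\,{\rm Cl}_2\Big(\frac\pi3\Big)=-0.470 .
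\]
Of the two-loop term, only the part proportional to $\beta_0$ is included.

\subsection{Tree level and the first power correction}

Denote by $\av X$ the matrix element of $\bar sXb$ divided by that of $\bar s\sh Gb$. Parity and the
divergence of the axial current give
\[
\av{\sh G}=1,\qquad \av{\sh\sv G}=\av{\sh G\sv}=\frac{M}{m+m_s},\qquad
\av{\sh\se}=\av{\sh\se\sv}=0 .
\]
In the heavy-quark limit $\av X\propto{\rm Tr}[X(1+\sv)\gamma_5]$, so that
$\av{X\sv}=-\av{\sv X}=\av X$.

Let $l$ be the covariant momentum of the antiquark and $S_q(P)=(\sP+m_q)/(P^2-m_q^2)$. At tree level
\begin{equation}
F=f\,\av{Q_s\,\sh S_s(q-l)G+Q_b\,GS_b(k-l)\sh}.
\end{equation}
The gluon field strength enters only at second order in $1/m$. Heavy-quark spin symmetry implies
$\av{l^\mu X}=Av^\mu\av X+A'\av{\gamma^\mu X}$. The equations of motion $v\cdot l=\bar\Lambda$ and
$\bar s(\slashed l+m_s)=0$ then give $A-A'=\bar\Lambda$ and $A-4A'=m_s$, which fixes $A$ as in
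(\ref{main}); compare \cite{GN}. To first order in $l$ and $m_s$,
\begin{align*}
\av{\sh S_s(q-l)G}&=\frac1{q^2}\Big\langle\sh\sq G\Big(1+\frac{2q\cdot l}{q^2}\Big)-2\,l\cdot\eta\,G\Big\rangle\\
&=\frac1{q^2}\Big[\frac{M^2}{m+m_s}+A\Big(1+\frac1r\Big)-4A'\Big]
=\frac1{mr}\Big(1+\frac A{Mr}\Big),\\
\av{GS_b(k-l)\sh}&=-\frac1{m^2}\Big\langle mG\sh\Big(1-\frac{2k\cdot l}{m^2}\Big)-G\slashed l\sh\Big\rangle
=-\frac1m\Big(1+\frac{Ar}M\Big).
\end{align*}
These are the terms of (\ref{main}) without $a$.

\subsection{One-loop diagrams}

We match onto the static current using an on-shell $b$ quark of momentum $p$ and a massless antiquark
of zero momentum. We work in Feynman gauge with $d=4-2\delta$ and $m=\mu=1$. Then $q^2=r$ and
$2k\cdot p=x$, and all loops of the effective theory are scaleless. After the use of $\spp\,b=b$,
$\av X$ is simply the coefficient of $\sh G$, so no $d$-dimensional $\gamma_5$ is needed.

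Each diagram has the form $a\int\gamma^\rho\cdots\gamma_\rho/\ell^2$ with quark propagators $S_q$,
where $\int$ stands for $e^{\delta\gamma_E}\!\int d^d\ell/(i\pi^{d/2})$. The quark denominators are
$\ell^2$ and
\[
D_q=(\ell+q)^2,\qquad D_p=(\ell+p)^2-1,\qquad D_k=(\ell+k)^2-1 .
\]
Introduce the null vector $n=p-k/x$ and write $\ell=\alpha n+\beta k/x+\ell_\perp$. Then
\[
\ell^2=\alpha\beta+\ell_\perp^2,\qquad 2\ell\cdot p=\alpha+\beta,\qquad \sk\slashed n\sk=x\sk .
\]
Averaging over the direction of $\ell_\perp$ gives
\[
\sL_\perp\sh\sL_\perp\to\frac{4-d}{d-2}\,\ell_\perp^2\,\sh,\qquad
\sL_\perp\sh\se\sL_\perp\to\frac{d-6}{d-2}\,\ell_\perp^2\,\sh\se .
\]

The two boxes are ultraviolet finite. Their only infrared-singular term is linear in $\ell$, and its
numerator is independent of $d$ because $(\spp+1)\gamma_\rho b=2p_\rho b$. We may therefore use the
four-dimensional rule $\av{\gamma^\rho Z\gamma_\rho}=-4\av{Z_e}+2\av{Z_o}$, where $Z_e$ and $Z_o$ contain
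even and odd numbers of Dirac matrices. For the two boxes,
\begin{align*}
Z&=\sL\sh(\sL+\sq)G(\sL+\spp+1):& \av{Z_e}&=-(1+\alpha)(\ell^2+\beta),& \av{Z_o}&=-(1+\alpha)\beta,\\
Z&=\sL G(\sL+\sk+1)\sh(\sL+\spp+1):& \av{Z_e}&=\alpha\ell^2+\alpha^2-\alpha,& \av{Z_o}&=\ell_\perp^2-\alpha .
\end{align*}

Write the one-loop amplitude as $a\,(Q_s\sum s_i-Q_b\sum b_i)$. The index $i=1,\dots,4$ labels the
self-energy, the electromagnetic vertex, the penguin vertex and the box. Up to terms that vanish
as $\delta\to0$,
\begin{align}
rs_1&=-\int\frac{(d-2)(1+\alpha)}{\ell^2D_q},&
b_1&=\delta m-\int\frac{d}{\ell^2D_k},\nonumber\\
rs_2&=\int\frac{(d-2)(\alpha\beta+r\alpha)-2\delta\,\ell_\perp^2}{\ell^4D_q},&
b_2&=\int\frac{(d-2)\alpha\beta-2\delta\,\ell_\perp^2+2(x\alpha+\beta-r)}{\ell^2D_kD_p},\nonumber\\
rs_3&=\int\frac{2(1+\alpha)}{\ell^2D_qD_p},&
b_3&=0,\label{diag}\\
s_4&=\int\frac{(1+\alpha)(2\beta+4\ell^2)}{\ell^4D_qD_p},&
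b_4&=\int\frac{4\alpha^2-2\alpha+4\alpha\ell^2-2\ell_\perp^2}{\ell^4D_kD_p}.\nonumber
\end{align}
The penguin vertices simplify because of (\ref{Gprop}). The on-shell mass counterterm is
\[
\delta m=\int\frac{d-(d-2)(1+\alpha)}{\ell^2D_p}=\frac3\delta+4 .
\]

Four standard factors multiply the tree amplitude:
\begin{itemize}
\item $1-a\,[3/(2\delta)+2]$ from the external $b$ quark;
\item $1+a/\delta$ from the renormalization of the tensor current;
\item $1+3a/(2\delta)$ from the renormalization of the static current;
\item $1+2a$ from converting the static decay constant to $f$ \cite{EH}.
\end{itemize}
Their product is $1+a/\delta$, so
\begin{equation}
\label{ren}
c_s=r\sum_is_i+\frac1\delta,\qquad c_b=\sum_ib_i+\frac1\delta .
\end{equation}

\subsection{Emission from the light quark}

The massless two-point integrals give $rs_1=-1/\delta-1+L$ and $rs_2=1/\delta-1-L$. In $s_3$ and
$s_4$ we introduce Feynman parameters and shift $\ell\to\ell-t(1-y)q-typ$. The denominator becomes
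$\ell^2-tU$ with $U=ty-r(1-t)(1-y)-i0$. Since $k^2=0$, powers of $\alpha$ are replaced by
powers of $-t$. The basic integral is
\[
I=\int_0^1\!dt\int_0^1\!dy\,\frac{1-t}{U}
=\int_0^1\!dt\,\frac{1-t}{r+xt}\Big(\ln\frac t{1-t}-L\Big)=\frac Lx+\frac{L^2+\pi^2}{2x^2},
\]
and $rs_3=-2I$. In the box we use $2\beta+4\ell^2=2D_p+2\ell^2-2\alpha$, together with
\begin{align*}
\int\frac{1+\alpha}{\ell^4D_q}&=\frac1r\Big(-\frac1\delta-1+L\Big),\\
\int\frac{\alpha(1+\alpha)}{\ell^4D_qD_p}&=\frac1r\int_0^1\!dt\,t^{-1-2\delta}(1-t)+O(\delta)
=-\frac1r\Big(\frac1{2\delta}+1\Big).
\end{align*}
Thus $rs_4=-1/\delta+2L-2rI$. The poles cancel in (\ref{ren}), and $c_s=-2+2L-2(1+r)I$, which is
(\ref{cs}).

The limit $r\to0$ provides a test against the factorization formula of \cite{BBW}, expanded for
$m\Lambda_{\rm QCD}\ll q^2\ll m^2$. In units of $a$, its ingredients contribute as follows:
\begin{itemize}
\item the hard function gives $-6-\pi^2/12$;
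\item the jet function \cite{Wang} at zero spectator momentum gives $L^2-2L+2-\pi^2/6$;
\item the perturbative tail of the $B$-meson distribution amplitude gives $-2L^2+2L-3\pi^2/4$;
\item the conversion to $f$ gives $2$.
\end{itemize}
The third entry is the zeroth cutoff moment of Lee and Neubert \cite{LN},
$1+a(-2\ln^2\omega+2\ln\omega-\pi^2/12)$, integrated with the weight $(-r)\,d\omega/(\omega-r)^2$.
The sum is $-2-L^2-\pi^2$. This is exactly the limit of (\ref{cs}), including the constant.

\subsection{Emission from the heavy quark}

The self-energy gives $b_1=-1/\delta+2$. In $b_2$ and $b_4$ we shift $\ell\to\ell-yk-zp$ with
$0<y<\bar z\equiv1-z$, so that $\alpha\to\alpha-z$ and $\beta\to\beta-xy-z$. The denominator becomes
$\ell^2-z^2-yw$, where $w=1+xz$. Define
\[
R=z^2+\bar zw=1-rz\bar z,\qquad \Omega=\ln(R/z^2).
\]
The integrals over $\ell$ and $y$ are elementary:
\begin{align*}
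b_2&=\frac1\delta-1+\int_0^1\!dz\left\{-\ln R+\frac{2x\bar z^2}{w}
+2\Omega\Big[\frac{\bar z(r+2z)}w-\frac{x\bar zz^2}{w^2}\Big]\right\},\\
b_4&=-\frac1\delta+2\int_0^1\!dz\left\{-\frac{x+z}w+\Omega\,(1+z)\Big[\frac1w-\frac z{w^2}\Big]\right\}.
\end{align*}
The infrared pole of $b_4$ comes from the term $2\int_0^1dz\,z^{-1-2\delta}\bar z(1+z)/w$. Inserting
these expressions in (\ref{ren}) and taking partial fractions, we find
\begin{equation}
\label{cbint}
c_b=4-h-4(1+x)\int_0^1\frac{z\,dz}{w}+2\int_0^1\!dz\,\Omega\,g,
\end{equation}
\[
g=1+\frac1x-\frac1{x^2}-\frac zx+\Big(1-x-\frac1x+\frac3{x^2}\Big)\frac1w-\frac2{x^2w^2}.
\]
Integration by parts gives
\[
\int_0^1\!dz\,\Omega=h,\qquad \int_0^1\!dz\,z\,\Omega=\frac{h-1}2,\qquad
\int_0^1\!dz\,\frac\Omega{w^2}=rh+(1+x)\ln(1+x),
\]
as well as $\int_0^1dz/R=2h/(4-r)$.

It remains to find $\Phi=x\int_0^1dz\,\Omega/w$. Its derivative is
\[
\frac{d\Phi}{dx}=\int_0^1\!dz\left[\frac\Omega{w^2}-\frac{x(1+x)}w+\frac{x(1+x)-x^2z}{R}\right]
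=\frac{3h}{4-r}.
\]
With $r=4\sin^2\theta$ this reads $d\Phi=-12\theta\,d\theta$. Since $\Phi=0$ at $\theta=\pi/6$, we get
$\Phi=\pi^2/6-6\theta^2$. The terms with $\ln(1+x)$ cancel in (\ref{cbint}), and (\ref{cb}) follows.

In particular $c_b(0)=2\pi^2/3-3$. This also gives the one-loop correction to the heavy-quark part of
the on-shell form factor $F_{TV}(0,0)$.

\subsection{The endpoint}

The cancellation between the two quarks at $r=1$ follows from an operator identity. Keep $G$ fixed
and set $k=0$ in the propagators ${\cal S}_q=(\sP-m_q)^{-1}$, where $P=iD$. Write $\sP^2=P^2+\Sigma$
with $\Sigma=\frac12\gamma^\mu\gamma^\nu[P_\mu,P_\nu]$, and let $C=[\Sigma,G]$. The Dirac equations give
\[
(\sP^2-m_s^2)Gb=\big[(m^2-m_s^2)G+C\big]b,\qquad
\bar sG(\sP^2-m^2)=-\bar s\big[(m^2-m_s^2)G+C\big].
\]
Insert these in ${\cal S}_q=(\sP+m_q)/(\sP^2-m_q^2)$. The terms proportional to $m+m_s$ combine into
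$[\sh,G]=0$, and
\begin{equation}
\label{id}
(m^2-m_s^2)\,\bar s\big(\sh{\cal S}_sG+G{\cal S}_b\sh\big)b
=\bar s\big(\{\sh,[\sP,G]\}+\sh[\spp,G]\big)b-\bar s\big(\sh{\cal S}_sC+C{\cal S}_b\sh\big)b .
\end{equation}
In the first term on the right, $P$ acts on $\bar s$. The Dirac structures of the first two terms are
$1$ and $\sh\se$, and their matrix elements vanish by parity. Hence $F(M^2)$ is generated entirely
by the gluon field strength, for any quark masses.

\paragraph{A second one-loop calculation.}
The last term of (\ref{id}) leads to a different set of diagrams, in which a gluon is attached to $C$.
Five of them contribute to $\av{\sh{\cal S}_sC+C{\cal S}_b\sh}$. In units of $a$, with $m=1$, they are:
\begin{center}
\begin{tabular}{l|lll}
\hline
gluon attached to & incoming $b$ & internal quark & antiquark\\
\hline
emission from $s$ & $4/\delta+8/3$ & $2/\delta+10/3-2L$ & $2/\delta+10-2L$\\
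emission from $b$ & $-4/\delta+4h-14$ & $-4/\delta-2$ & $0$\\
\hline
\end{tabular}
\end{center}
Their sum is $4h-4L=4\pi(1/\sqrt3+i)$. This equals $c_b(1)-c_s(1)$ as given by (\ref{cs}) and (\ref{cb}).

\paragraph{The $1/m^2$ term.}
For soft gluons we may set ${\cal S}_s\to\sv/m$ and ${\cal S}_b\to-1/m$. Then (\ref{id}) gives
$F=Qf\av{C\sh-\sh\sv C}/m^3$. In the rest frame the parameters of \cite{GN} are defined by
\[
\av{[P^0,P^i]X}=\tfrac13\lambda_E^2\av{\gamma^iX},\qquad
\av{[P^i,P^j]X}=-\tfrac13\lambda_H^2\av{\gamma^i\gamma^jX}\quad(i\ne j),
\]
so that $\av{\Sigma X}=(\lambda_E^2+\lambda_H^2)\av X$. The four terms $\Sigma G\sh$, $-G\Sigma\sh$,
$-\sh\sv\Sigma G$ and $\sh\sv G\Sigma$ contribute $3$, $1$, $1$ and $3$ times
$(\lambda_E^2+\lambda_H^2)/3$. Their sum gives the last term of (\ref{end}).

\paragraph{The $\beta_0\alpha_s^2$ term.}
At $x=0$ the combination $\sum s_i-\sum b_i$ is finite and can be evaluated in four dimensions. The
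factors that multiply the tree amplitude drop out. Following \cite{BLM}, we insert $(-\ell^2)^{-u}$ in
the gluon propagator and call the result $T(u)$. The perturbative part of $F(M^2)$ is then
\begin{equation}
\label{blm}
\frac{Qf}m\,a\left\{T(0)+\frac{\beta_0\alpha_s}{4\pi}\Big[T'(0)+\frac53T(0)\Big]\right\}.
\end{equation}
In (\ref{diag}) we now have $D_q=D_p+1$ and $D_k=\ell^2-1$. With $\ell_0=\ell\cdot p$, the spatial
averages are
\[
\alpha,\beta\to\ell_0,\qquad \alpha\beta\to\tfrac13(2\ell_0^2+\ell^2),\qquad
\alpha^2\to\tfrac13(4\ell_0^2-\ell^2).
\]
After partial fractions the diagrams combine into
\begin{equation}
T(u)=4\int(-\ell^2)^{-u}\left[\frac{\ell^2-1}{\ell^2D_q}+\frac1{\ell^2(\ell^2-1)}
+\frac{2-\ell^2}{(\ell^2-1)D_p}\right].
\end{equation}
Put $\tau=-\ell^2=y^2/(1-y)$. The Euclidean angular average of $1/D_p$ is $-y/\tau$. That of $1/D_q$ is
$-1/\max(\tau,-q^2)$, to be continued to $q^2=1+i0$ after the integration. This gives
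\[
\frac{T(u)}4=-\frac{2e^{i\pi u}}{u(1-u)(2-u)}+\frac{2\pi}{\sin\pi u}
-\frac{2\Gamma(2-2u)\Gamma(u)}{\Gamma(3-u)}-\int_0^1\!dy\,\frac{y(2-y)}{1-y+y^2}\,\tau^{-u}.
\]
To expand around $u=0$ we need
$\int_0^1dy\,y\ln y/(1-y+y^2)=\pi^2/36-{\rm Cl}_2(\pi/3)/\sqrt3$. The result is
\[
T(0)=-4\pi\Big(\frac1{\sqrt3}+i\Big),\qquad
T'(0)=2+\frac{7\pi^2}3-4\sqrt3\,{\rm Cl}_2\Big(\frac\pi3\Big)-6\pi i .
\]
Inserting these in (\ref{blm}) completes the derivation of (\ref{end}).

The singularities of $T(u)$ test the power corrections. There is no pole at $u=1/2$, in agreement with
the absence of a $\bar\Lambda/m$ term at the endpoint. The first pole is $8/(1-u)$. Low-momentum gluons
contribute $3a\int d\tau$ to $\av{\Sigma X}/\av X$, so this residue reproduces the coefficient $8/3$ in
(\ref{end}).

\section{Numerical results}
\label{s4}

We take $f=0.230$~GeV \cite{FLAG}, $M=5.367$~GeV, $m=4.8$~GeV, $m_s=0.09$~GeV and
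$\alpha_s(m)=0.215$. Table~\ref{tab} lists the values of (\ref{main}). The columns $F^{(s)}$ and
$F^{(b)}$ correspond to the two quantities computed separately on the lattice \cite{lat}.

\begin{table}[h]
\centering
\caption{One-loop coefficients and the $B_s$ form factor from (\ref{main}).}
\label{tab}
\smallskip
\begin{tabular}{cc|cc|ccc}
\hline
$x$ & $q^2$ [GeV$^2$] & $c_s$ & $c_b$ & $10^3F^{(s)}$ & $10^3F^{(b)}$ & $10^3F$\\
\hline
0   & 28.8 & $-12.57i$      & 7.26 & $-18.2+4.6i$ & 20.8 & $2.6+4.6i$\\
0.1 & 25.9 & $-0.32-12.68i$ & 6.85 & $-20.3+5.1i$ & 20.4 & $0.1+5.1i$\\
0.2 & 23.0 & $-0.67-12.83i$ & 6.46 & $-23.1+5.8i$ & 20.1 & $-3.0+5.8i$\\
0.3 & 20.2 & $-1.07-13.01i$ & 6.07 & $-26.7+6.8i$ & 19.7 & $-7.0+6.8i$\\
0.4 & 17.3 & $-1.54-13.25i$ & 5.69 & $-31.7+8.1i$ & 19.4 & $-12.4+8.1i$\\
\hline
\end{tabular}
\end{table}

Equation (\ref{end}) shows the size of the next terms. With $n_f=4$, the $\beta_0\alpha_s^2$ correction
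shifts $10^3F(M^2)$ by $-0.3+2.1i$. For $\lambda_E^2+\lambda_H^2$ between $0.09$ and $0.29$~GeV$^2$
\cite{NT,GN}, the $1/m^2$ term shifts it by $-0.2$ to $-0.5$. Our best endpoint value is therefore
\[
F(M^2)\simeq(2+7i)\times10^{-3}.
\]
At $x=0.4$, varying $m$ by $0.2$~GeV changes $F$ by about $2\times10^{-3}$. The second-order power
correction, of order $2\bar\Lambda^2|Q|f/(mM^2r^3)$, has a similar size there. We assign an uncertainty
that grows from $0.002$ at $x=0$ to $0.004$ at $x=0.4$. This is an estimate of the truncation error,
not a bound.

The VMD formula of \cite{KN,KMN} tends at large $q^2$ to the constant
$F(0)-2|Q_s|f_\phi T_1^{B_s\to\phi}(0)/M_\phi$. With $F(0)\simeq0.12$ \cite{KMN},
$f_\phi\simeq0.23$~GeV and $T_1(0)\simeq0.31$ \cite{BSZ}, this constant is $0.07$. It is almost real and
is more than four times the modulus of any entry for $F$ in Table~\ref{tab}. The VMD form
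should therefore not be used at large $q^2$.

\subsection{Branching ratios}

By (\ref{rate}), $\sqrt{\cal B}$ is a norm of the amplitude in any interval of photon energies. If $F$
is changed by $\Delta F$, the triangle inequality gives
\begin{equation}
\label{tri}
\big|\sqrt{{\cal B}'}-\sqrt{\cal B}\,\big|^2\le{\cal B}_\Delta\equiv
2{\cal N}\int dx\,x^3(1-x)\,\kappa^2|\Delta F|^2 .
\end{equation}
This holds whatever the other form factors and the charm-loop contribution are.

We use $C_{7\gamma}=0.312$, $C_{9V}=-4.21$ and $C_{10A}=4.41$ \cite{KMN}, with $\overline m_b=4.1$~GeV
and ${\cal N}=1.4\times10^{-8}$. For every lower cut $E^\gamma_{\min}$,
\[
{\cal B}_\Delta\le\max|\Delta F|^2\times
\begin{cases}1.4\times10^{-12},&E^\gamma<0.45~\text{GeV},\\
6.0\times10^{-11},&E^\gamma<1.07~\text{GeV}.\end{cases}
\]
The first interval is the LHCb window $\sqrt{q^2}>4.9$~GeV, where the lattice gives
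${\cal B}=6.9(9)\times10^{-11}$ for direct emission \cite{lat}. There the VMD form can displace the
branching ratio by up to $2\%$. The uncertainty of our result displaces it by less than $0.1\%$.

\subsection{Forward-backward asymmetry}

The effect grows with the photon energy. Approximating $V_i\simeq\widetilde CF_i$ with
$\widetilde C=C_{9V}+\kappa$, the first-order changes of the rate and of the unnormalized asymmetry are
\begin{equation}
\frac{\Delta S}S=\frac{2\kappa\widetilde C\,(F_V+F_A)\,{\rm Re}\,\Delta F}
{(\widetilde C^2+C_{10A}^2)(F_V^2+F_A^2)},\qquad
\frac{\Delta(SA_{FB})}{SA_{FB}}=\frac{\kappa\,(F_V+F_A)\,{\rm Re}\,\Delta F}{2\widetilde CF_VF_A}.
\end{equation}
As an illustration, take $x=0.4$, $F_V=0.3$ and $F_A=0.15$. Replacing VMD by (\ref{main}) gives
${\rm Re}\,\Delta F\simeq-0.08$. This raises the rate by $6\%$ and the unnormalized asymmetry by $9\%$.
The remaining uncertainty of $F$ affects both by less than $0.5\%$.

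We close with the relation to earlier calculations. The leading tree-level terms of (\ref{main}) are
contained in \cite{BBW}, and the one-loop correction given there corresponds to the limit $r\to0$ of
$c_s$. The sum rules of \cite{ASZZ} also cover the resonance region, which our expansion does not. The
new results here are the functions $c_s(r)$ and $c_b(r)$, the cancellation expressed by (\ref{id}), and
the endpoint formula (\ref{end}). They apply directly at the physical $b$-quark mass and need no
spectral reconstruction.

\section{Conclusions}

We obtained the timelike penguin form factor of $B_{(s)}\to\ell^+\ell^-\gamma$ at large $q^2$ in closed
form, through orders $\alpha_s$ and $\Lambda_{\rm QCD}/m_b$. It requires no wave function, distribution
amplitude or resonance parameter. The one-loop result agrees with QCD factorization at small $q^2$ and
with a second calculation at the endpoint, where the form factor is a loop effect with phase $\pi/3$ at
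lowest order. Assuming duality in the $\bar ss$ channel, this form factor now contributes only a few per
mille to the uncertainty of the rate and the asymmetry above $17$~GeV$^2$.

The improvement concerns this form factor only. We have not calculated the contributions of the
four-quark and chromomagnetic operators, which dominate the present error of the rate for
$\sqrt{q^2}<4.8$~GeV \cite{lat}. The total branching ratios of \cite{KN} come mainly from the light vector
resonances and the photon pole, and are essentially unchanged.

\end{document}
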